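\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathcal H}

\title{A sawtooth proof of branching explosion\\
for Brownian Fleming--Viot systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin and Lu that, for every $N\ge3$,
the Brownian Fleming--Viot system with $N$ particles can explode in a bounded
domain of $\R^3$. All the geometric conclusions of their theorem are retained.
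The mechanism is a one-dimensional sawtooth killing rate with large contrast
$K$. On a ramp the product of the killing rates is a martingale, so the
population climbs the ramp with probability $O(K^{-N})$. An explicit
subharmonic function shows that it escapes across the adjacent wall with
probability at least $K^{-N+c}$. The gain comes from the inequality
$N(1-1/N)^{(3N-4)/2}>1$, which holds for $N\ge3$ and becomes an equality at
$N=2$. Concentric teeth carry the population to a point in finite time, and
weak convergence on finite time intervals replaces the killing by small
spherical holes.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The non-extinction problem asks whether a Brownian Fleming--Viot system in a
bounded domain is always defined for all time. Lin and Lu~\cite{LL} recently
showed that the answer is negative for three or more particles. We prove their
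theorem by a different argument, which needs only standard stochastic calculus
and a few inequalities that can be checked by hand.

The system comes from the work of Burdzy, Ho{\l}yst, Ingerman and
March~\cite{BHIM,BHM}. In an open set $\Omega\subset\R^d$, particles
$X_1,\dots,X_N$ move as independent standard Brownian motions. A particle that
reaches $\partial\Omega$ dies, and restarts at once from the position of one of
the other $N-1$ particles, chosen uniformly. Let $\tau_\infty$ be the limit of
the successive death times. \emph{Branching explosion} means that
$\tau_\infty<\infty$. Below, $B(x,r)$ is an open ball and $\HH^2$ is
two-dimensional Hausdorff measure.

\begin{theorem}[Explosion; {\cite[Theorem 1.1]{LL}}]\label{thm:main}
Let $N\ge3$. There is a bounded connected open set $\Omega_N\subset\R^3$ such
that
\[
 \Prob_z\Big(\tau_\infty<T\ \text{ and }\
 \lim_{t\uparrow\tau_\infty}X_i(t)=0\text{ for every }i\Big)>0
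 \qquad\text{for all }z\in\Omega_N^N,\ T>0.
\]
The set $\Omega_N$ is obtained by deleting countably many pairwise disjoint
closed balls from an open ball. Their only accumulation point is
$0\in\partial\Omega_N$, and $\partial\Omega_N\setminus\{0\}$ is $C^\infty$.
The perimeter of $\Omega_N$ and $\HH^2(\partial\Omega_N)$ are finite, and there
are $c,C>0$ such that
\begin{equation}\label{eq:area}
 cr\le\HH^2(\partial\Omega_N\cap B(0,r))\le Cr
 \qquad\text{for all sufficiently small }r>0.
\end{equation}
\end{theorem}

Two particles never explode in a bounded domain, by a theorem of
Kwa\'snicki~\cite[Corollary 1.4]{Kw}. In our proof the difference between two
and three particles appears in a single constant, defined
in~\eqref{eq:theta}.

\subsection{The sawtooth valve}

We begin on the line, with particles that die at a position-dependent rate
$k$. On each tooth of a sawtooth, $k$ rises linearly from $1$ to a large value
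$K$ and then drops back. A population at the bottom of a tooth has a ramp on
its right and a wall of height $K$ on its left.

Where $k$ is affine, $\prod_i k(X_i)$ is a martingale. An attempt to climb the
ramp therefore succeeds with probability $O(K^{-N})$. To cross the wall, all
the particles must come within $\delta=K^{-1/2}$ of it at the same time. A
subharmonic function built from elementary symmetric polynomials shows that
this has probability at least $c\delta^{2N-3-\eta}$, for some $\eta>0$. The
population then descends the next ramp with probability at least $K^{-3/2}$, up
to logarithmic factors. The product of the last two bounds is
$K^{-N+\eta/2}$, so for large $K$ the wall is the easier exit.

\subsection{Concentric teeth and absorbing holes}

We divide the interval $[2^{-j-1},2^{-j})$ into $2^j$ teeth and use the
resulting rate radially in $\R^3$. The population crosses the $j$th shell in a
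time of order $8^{-j}$. This is much shorter than the diffusive time $4^{-j}$,
so curvature and angular motion are negligible. The particles reach the origin
in finite time inside a fixed cone.

Each crossing is an event on a finite time interval, and the probabilities of
failure are summable. We may therefore replace the killing by holes using weak
convergence alone, with a separate mesh in each shell. The lower bound
in~\eqref{eq:area} is supplied by extra holes outside the cone.

\subsection{Related work}

Non-extinction under regularity assumptions on the boundary was proved by
Bieniek, Burdzy and Finch~\cite{BBF} and by Grigorescu and Kang~\cite{GK}.
Bieniek, Burdzy and Pal~\cite{BBP} proved extinction for diffusions with a
strong drift. They follow the highest particle through shrinking scales, as we
do.

The closest work is that of Lin and Lu. They found ancestral circulation for
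finite reversible chains in~\cite{LLa}, and proved Theorem~\ref{thm:main}
in~\cite{LL}. We owe to~\cite{LL} the plan of producing directed motion with a
killing rate and then realizing that rate by holes of matching capacity. Our
Lemma~\ref{lem:collapse} is a version of the protected-particle argument
in~\cite[Lemma 4.2]{LL}. Their proof computes a third-order stationary current
at small contrast, transfers it to a periodic perforated domain, proves its
stability by boundary restarts, and applies a Kelvin inversion. Here there is
no stationary law, perturbation expansion or inversion of the domain, and no
result of~\cite{LL} is used. We do not recover their current formula or their
stationary transfer theorem.

The sawtooth shape is familiar from Brownian ratchets~\cite{Re}. The product
martingale is a many-type form of the classical exponential martingale of the
Moran model; see~\cite{MGP} for martingales of this kind. The approximation of
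a killing rate by small holes is classical~\cite{RT,CM}. The method of
identifying weak limits of hitting times, which we use in
Lemma~\ref{lem:one}, is due to Baxter, Chacon and Jain~\cite{BCJ}. For the
standard stochastic calculus used below, see~\cite{RY}.

\subsection{Organization}

The proof has four stages:
\[
 \underbrace{\text{biased exit from a tooth}}_{\text{Theorem~\ref{thm:valve}}}
 \longrightarrow
 \underbrace{\text{soft shell crossing}}_{\text{Proposition~\ref{prop:space}}}
 \longrightarrow
 \underbrace{\text{hard shell crossing}}_{\text{Proposition~\ref{prop:hard}}}
 \longrightarrow
 \underbrace{\text{explosion}}_{\text{Theorem~\ref{thm:main}}}.
\]
Section~\ref{sec:dynamics} sets up the dynamics, and Section~\ref{sec:valve}
contains the main estimate. Sections~\ref{sec:shells} and~\ref{sec:holes} pass
to three dimensions and to holes. Section~\ref{sec:domain} builds the domain.

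\section{Dynamics and elementary estimates}\label{sec:dynamics}

Fix $N\ge3$. Unless stated otherwise, $c$ and $C$ are positive constants that
depend only on $N$ and may change from line to line. Paths are right-continuous.
We write $x^{ij}$ for the configuration obtained from $x$ by replacing the
\emph{victim} $x_i$ with the \emph{donor} $x_j$. The system of
Theorem~\ref{thm:main} is called \emph{hard}. Our domains have Lebesgue-null
boundaries. Exit times therefore have no atoms, and almost surely no two
particles die together.

\subsection{Soft killing}

Let $k\ge0$ be a bounded Borel function on $\R^d$. The \emph{soft} system with
rate $k$ is built from three independent objects for each label $i$: a Brownian
motion $W_i$, a Poisson process $\Pi_i$ of unit intensity on $(0,\infty)^2$, and
a sequence of independent donors, uniform on the other labels. Particle $i$
follows the increments of $W_i$. It dies at time $t$ if $\Pi_i$ has a point
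$(t,v)$ with $v\le k(X_i(t-))$, and then jumps to the position of its next
unused donor. This strong Markov process has generator
\[
 \cL f(x)=\tfrac12\Delta f(x)
 +\frac1{N-1}\sum_{i\ne j}k(x_i)\,[f(x^{ij})-f(x)].
\]
Until a particle leaves a given set, the law depends only on the values of $k$
in that set. The rescaled process $\alpha X(\alpha^{-2}t)$ is the soft system
with rate $\alpha^{-2}k(\cdot/\alpha)$.

On the line, put
\[
 M=\max_iX_i,\qquad m=\min_iX_i,\qquad D=M-m.
\]
The processes $M$ and $D$ have no upward jumps, and $m$ has no downward jumps.
Suppose that $k$ is bounded by a constant in the region concerned. Then, with
probability bounded below, nobody dies during a unit of time while the
particles follow prescribed paths of bounded speed to within a fixed tolerance.
We call this observation, and its rescalings, \emph{steering}.

\subsection{Collapse and product martingales}

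\begin{lemma}[Collapse]\label{lem:collapse}
Let $k\ge1$ on $\R$. Suppose that some particle starts at $y$, and that
$k\le\Lambda$ on $[y-\frac12,y+\frac12]$. With probability at least
$c(N,\Lambda)>0$, all particles lie in $(y-\frac12,y+\frac12)$ at time $1$ and
stay in $(m_0-\frac12,M_0+\frac12)$ during $[0,1]$.
\end{lemma}

\begin{proof}
Let $l$ be the label starting at $y$. Require that $|W_i|\le\frac18$ on $[0,1]$
for all $i$, and that $\Pi_l$ has no point in $[0,1]\times[0,\Lambda]$. For each
$i\ne l$, require that $\Pi_i$ has exactly one point in this rectangle, that
this point has height at most $1$, and that the first two donors of $i$ are $l$.
The probability of these requirements is positive and depends only on $N$ and
$\Lambda$.

Particle $l$ then survives. Every other particle dies no later than the time of
its Poisson point, and jumps to $X_l$. From then on it is within $\frac38$ of
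$y$. It can therefore die at most once more, and in that case it jumps to $X_l$
again.
\end{proof}

Let $g$ be positive and affine on an interval containing all the $x_i$. Write
$g_i=g(x_i)$ and $k_i=k(x_i)$. Grouping the terms $(i,j)$ and $(j,i)$ in the
generator gives
\begin{align}
 \cL\prod_i g_i&=-\frac{\prod_i g_i}{N-1}\sum_{i<j}
   \Big(\frac{k_i}{g_i}-\frac{k_j}{g_j}\Big)(g_i-g_j),\label{eq:product}\\
 \cL\sum_i g_i&=-\frac1{N-1}\sum_{i<j}(k_i-k_j)(g_i-g_j).\label{eq:sum}
\end{align}
If $g=k$, then~\eqref{eq:product} vanishes. If $k$ is increasing and $g$ is
decreasing, then both expressions are nonnegative.

\section{The sawtooth valve}\label{sec:valve}

Throughout this section $K$ is sufficiently large in terms of $N$, and
\[
 w=(\log K)^2,\qquad L=(K-1)w^2,\qquad \delta=K^{-1/2}.
\]
The \emph{standard tooth} is the interval $[0,L)$ with the rate
$k_0(x)=1+x/w^2$, which rises from $1$ to $K$. A general \emph{tooth} is an
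interval $[a,a+\alpha L)$ with the rate $\alpha^{-2}k_0((x-a)/\alpha)$. Its
\emph{mark} is the point $a+\alpha(w+2)$.

\begin{theorem}[Biased exit]\label{thm:valve}
Let $k$ be bounded, with $k\ge1$ on $(-\infty,L)$. Suppose that $[0,L)$ is the
standard tooth and that $[-\alpha L,0)$ is a tooth, where
$\alpha\in\{\frac14,1\}$. Denote their marks by $y_0=w+2$ and $y_{-1}$. From any
configuration with $M_0\le y_0$, the probability that $M$ reaches $L$ before
entering $(-\infty,y_{-1}]$ is at most $\frac14$.
\end{theorem}

The values of $k$ on $[L,\infty)$ play no role, so we assume that $k\ge1$
everywhere. A configuration is called \emph{low} if $m=1$ and $M\le w+1$.

\subsection{Motion on the ramp}

The next three lemmas concern only the standard tooth.
By~\eqref{eq:product}, the process
\[
 P=\prod_i k_0(X_i)
\]
is a martingale with values in $[1,K^N]$ until a particle leaves the tooth.

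\begin{lemma}[Width of the population]\label{lem:width}
Let $1\le\lambda\le K$, and let $I\subset(0,L)$ be an open interval on which
$k_0\ge\lambda$. Start in $I^N$ with $D_0\le\frac12w\lambda^{-1/2}$, and let
$\tau$ be the first time a particle reaches $\partial I$. Then
$\E\tau<\infty$ and
\[
 \Prob\Big(\sup_{t\le\tau}D_t\ge w\lambda^{-1/2}\Big)\le K^{-2N}.
\]
\end{lemma}

\begin{proof}
The quadratic variation of $P$ grows at rate at least $w^{-4}$. Hence
$\E\tau\le w^4K^{2N}$. Put
\[
 V(x)=\sum_{i<j}\psi(x_i-x_j),\qquad
 \psi(s)=\cosh(\sqrt\lambda\,s/N)-1.
\]
While $D\le w$, the rates $k_i$ differ by at most $1/w$, so their maximum is at
most $1+1/N$ times their minimum $k_{\min}$. The coefficient of
$\psi(x_i-x_j)$ in the jump part of $\cL V$ is therefore
\[
 -k_i-k_j+\frac2{N-1}\sum_{l\ne i,j}k_l
 \le-2k_{\min}\Big(1-\frac{(N-2)(N+1)}{N(N-1)}\Big)\le-\frac{4\lambda}{N^2}.
\]
The diffusion part is $\lambda N^{-2}\big(V+\binom N2\big)$. Thus
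$\cL V\le\lambda$. Stop at $\tau$ or when $D$ reaches $w\lambda^{-1/2}$.
Dynkin's formula bounds the probability in question by
\[
 \frac{N^2e^{w/(2N)}+w^4K^{2N+1}}{\cosh(w/N)-1}.
\]
This is at most $K^{-2N}$, because $w=(\log K)^2$.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
Start in $[1,L)^N$ with $D_0\le1$. Except with probability at most
\[
 \Big(\frac{k_0(M_0)}{K-1}\Big)^N+K^{-2N},
\]
the configuration becomes low before $M$ reaches $L$.
\end{lemma}

\begin{proof}
We may assume that $m_0>1$. Apply Lemma~\ref{lem:width} with $I=(1,L)$ and
$\lambda=1$. If $D_\tau<w$, then either the configuration at time $\tau$ is low,
or $M_\tau=L$ and $P_\tau\ge(K-1)^N$. Since $\E P_\tau=P_0\le k_0(M_0)^N$,
Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}[Descent from the top]\label{lem:top}
Start in $[L-2\delta,L-\delta]^N$. With probability at least
$cw^{-N-1}K^{-3/2}$, the configuration becomes low before $M$ reaches $L$.
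\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:width} with $I=(L/2,L)$ and $\lambda=K/4$. The event
$G=\{\sup_{t\le\tau}D_t<2w\delta\}$ has probability at least $1-K^{-2N}$.
By~\eqref{eq:product} and~\eqref{eq:sum},
\[
 Q=\prod_i(L-X_i)\qquad\text{and}\qquad S=\frac1N\sum_i(L-X_i)
\]
are bounded submartingales up to time $\tau$.

Let $\rho$ be the first time that $m=L-6w\delta$. We have $Q_0\ge\delta^N$ and
$Q_{\rho\wedge\tau}\le(6w\delta)^N\one_{\{\rho<\tau\}}$. Hence the event
$E=\{\rho<\tau,\ D_\rho<2w\delta\}$ has probability at least
$(6w)^{-N}-K^{-2N}$. On $E$ we have $S_\rho\ge4w\delta$, while on
$G\cap\{M_\tau=L\}$ we have $S_\tau\le2w\delta$. Optional stopping gives
\[
 4w\delta\,\Prob(E)\le\E[S_\tau;E]
 \le2w\delta\,\Prob(E)+L\,\Prob(G\cap\{m_\tau=L/2\})+LK^{-2N}.
\]
It follows that
\[
 \Prob(G\cap\{m_\tau=L/2\})\ge cw^{1-N}\delta/L\ge cw^{-N-1}K^{-3/2}.
\]
On this event $D_\tau\le1$ and $k_0(M_\tau)\le\frac23(K-1)$. By
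Lemma~\ref{lem:descent}, the descent is then completed with conditional
probability at least $\frac12$.
\end{proof}

\subsection{A subharmonic function at the wall}

Let $e_l$ be the elementary symmetric polynomial of degree $l$ in $N$
variables. The function $e_{N-1}(y)/|y|^{3N-4}$ is harmonic and homogeneous of
degree $-(2N-3)$. We show that it gains a fixed factor on average when a zero
coordinate is replaced. That gain leaves room to improve the degree. For
$\beta>0$ and $0<\eta<1$, put
\[
 \varphi(y)=\frac{e_{N-1}(y)+\beta|y|\,e_{N-2}(y)}{|y|^{q}},
 \qquad q=3N-4-\eta.
\]
This function is homogeneous of degree $-p$, where $p=2N-3-\eta$.

\begin{lemma}[The gain from copying]\label{lem:gain}
There are $\beta>0$ and $\eta,c_1\in(0,1)$, depending only on $N$, such that
the following hold for every nonzero $y\in[0,\infty)^N$.
\begin{enumerate}
\item[\rm(a)] If $y_i=0$, then $\partial_i\varphi(y)\ge0$ and
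 $\displaystyle\frac1{N-1}\sum_{j:\,y_j>0}\varphi(y^{ij})\ge(1+c_1)\varphi(y)$.
\item[\rm(b)] $\displaystyle\sum_{i:\,y_i>0}\partial_i^2\varphi(y)
 \ge c_1\varphi(y)/|y|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we may take $|y|=1$.

(a) The derivative is nonnegative because $\partial_i|y|=0$ and
$\partial_ie_l\ge0$. Let $A$ denote the average in (a). Suppose first that all
coordinates other than $y_i$ are positive, and put $\Sigma=\sum_{l\ne i}1/y_l$.
Then
\[
 \varphi(y^{ij})\ge e_{N-1}(y)\,(1+y_j\Sigma)\,(1+y_j^2)^{-(3N-4)/2}.
\]
The inequality of arithmetic and geometric means gives
$1+y_j\Sigma\ge N\prod_{l\ne i}(y_j/y_l)^{1/N}$. From this and a second use of
the same inequality,
\[
 \prod_{j\ne i}(1+y_j\Sigma)\ge N^{N-1},\qquad
 \prod_{j\ne i}(1+y_j^2)\le\Big(\frac N{N-1}\Big)^{N-1}.
\]
A third use, for the average over $j$, yields
\begin{equation}\label{eq:theta}
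 A\ge\vartheta_N\,e_{N-1}(y),\qquad
 \vartheta_N=N\Big(1-\frac1N\Big)^{(3N-4)/2}.
\end{equation}
This bound is trivial if a second coordinate vanishes. We have
\[
 \vartheta_3^2=\tfrac{32}{27},\qquad \vartheta_4=\tfrac{81}{64},\qquad
 \vartheta_N>Ne^{-3/2}>1\quad(N\ge5).
\]
So $\vartheta_N>1$ for every $N\ge3$, whereas $\vartheta_2=1$.

Next choose $j$ with $y_j\ge N^{-1/2}$. Since
$e_{N-1}(y^{ij})\ge y_je_{N-2}(y)$ and $|y^{ij}|^2\le2$, we also have
$A\ge c_0e_{N-2}(y)$ with $c_0=N^{-3/2}2^{-3N/2}$. Therefore
$\varphi(y)\le(1/\vartheta_N+\beta/c_0)A$. Fix $\beta$ so that this factor is
less than $1$. The choice does not depend on $\eta$.

(b) Let $n\le N$ be the number of positive coordinates, and let $\Delta_+$ be
the Laplacian in those coordinates. Each $e_l$ is harmonic and homogeneous in
them, so
\[
 \Delta_+\big(e_l|y|^{-a}\big)=a(a+2-n-2l)\,e_l\,|y|^{-a-2}.
\]
Taking $(l,a)=(N-1,q)$ and $(l,a)=(N-2,q-1)$ gives
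\[
 \Delta_+\varphi\ge-q\eta\,e_{N-1}+\beta(q-1)(1-\eta)\,e_{N-2}.
\]
As all $y_l\le1$, we have $(N-1)e_{N-1}\le2e_{N-2}$, and so
$e_{N-1}\le e_{N-2}$. For $\eta$ small enough,
$\Delta_+\varphi\ge ce_{N-2}\ge c\varphi/(1+\beta)$.
\end{proof}

\begin{lemma}[Crossing the wall]\label{lem:wall}
In the setting of Theorem~\ref{thm:valve}, start from a low configuration. With
probability at least $c\delta^p$, the system enters
$[-2\alpha\delta,-\alpha\delta]^N$ before $M$ reaches $y_0$.
\end{lemma}

\begin{proof}
Note that $k\le2$ on $[0,2]$ and $K/2\le k\le16K$ on $[-1,0)$. Put
$b=\pi\delta/(2\sqrt{c_1})$ and $r_0=\sqrt{c_1/(4N)}$. Let $x^+$ be the vector
of positive parts of $x$, and define
\[
 \Phi(x)=\varphi(x^+)\prod_i\chi(x_i),\qquad
 \chi(s)=\begin{cases}
  1,&s\ge0,\\
  \cos(\sqrt{c_1}\,s/\delta),&-b\le s\le0,\\
  0,&s\le-b.
 \end{cases}
\]
Write $R=|X^+|$. There is a constant $C_1$ with $\Phi(X)\le C_1R^{-p}$. By
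homogeneity, there is a constant $r_1>0$ such that $R<r_0$ and
$\Phi\ge C_1r_0^{-p}+1$ on $[r_1,2r_1]^N$. Apply Lemma~\ref{lem:collapse} to the
particle at $1$, and then steer. With probability at least $c$, the system
enters $[r_1,2r_1]^N$ before $M$ reaches $y_0$. We restart time at that moment.

Let $\sigma$ be the first time that $R\notin(\delta,r_0)$, and let $\xi$ be the
first death of a particle at a positive position. Since $k\ge1$, the time
$\sigma\wedge\xi$ is finite. Before $\xi$, the process $R$ has no downward
jumps. Hence
\[
 Y_t=\Phi(X(t\wedge\sigma))\,\one_{\{t\wedge\sigma<\xi\}}
\]
is bounded by $C_1\delta^{-p}$. We claim that $Y$ is a submartingale.

Apply the It\^o--Tanaka formula to $X_i^+$ and $\chi(X_i)$. These two processes
have zero covariation, because $\chi'=0$ on $[0,\infty)$. The local times at $0$
enter with nonnegative coefficients by Lemma~\ref{lem:gain}(a). So do those at
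$-b$, where $\chi$ has a convex corner. Deaths at positive positions occur at
total rate at most $2N$ and send $Y$ to zero. A death at a negative position
multiplies $\Phi$ on average by at least $1+c_1$. This follows from
Lemma~\ref{lem:gain}(a), since a positive donor replaces the factor $\chi(X_i)$
by $1$. With Lemma~\ref{lem:gain}(b), the remaining drift of $Y$ is at least
\[
 \Phi(X)\bigg[\frac{c_1}{2R^2}-2N
  +\sum_{i:\,X_i<0}\Big(c_1k(X_i)-\frac{c_1}{2\delta^2}\Big)\bigg].
\]
This is nonnegative, because $R<r_0$, and because $\Phi>0$ forces
$k(X_i)\ge K/2$ for every negative $X_i$. The claim follows.

Optional stopping now gives
\[
 C_1r_0^{-p}+1\le C_1r_0^{-p}
 +C_1\delta^{-p}\,\Prob\big(\sigma<\xi,\ R_\sigma=\delta,\ \Phi(X(\sigma))>0\big).
\]
The last event thus has probability at least $\delta^p/C_1$. On it, $M$ has
stayed below $r_0<1$, and all particles lie in $[-b,\delta]$. Steering for a time
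$\delta^2$ brings them into $[-2\alpha\delta,-\alpha\delta]$ with probability at
least $c$, while $M$ stays below $1$.
\end{proof}

\subsection{Comparison of the two exits}

\begin{proof}[Proof of Theorem~\ref{thm:valve}]
Let $u(x)$ be the probability, starting from $x$, that $M$ reaches $L$ before
entering $(-\infty,y_{-1}]$. Let $u_0,u_1,u_2$ be the suprema of $u$ over
$\{M\le y_0\}$, over
\[
 \mathcal G=\{m\ge1,\ M\le3w,\ D\le1\},
\]
and over the low configurations, respectively.

Start with $M\le y_0$. At least $w$ of the levels $z=y_0,y_0+1,\dots$ satisfy
$z\le3w-1$. When $M$ first reaches such a level, apply
Lemma~\ref{lem:collapse} to the highest particle, with $\Lambda=2$. With
conditional probability at least $c$, the system visits $\mathcal G$ before $M$
reaches $z+1$. This and Lemma~\ref{lem:descent} give
\[
 u_0\le(1-c)^w+u_1,\qquad u_1\le CK^{-N}+u_2.
\]
From a low configuration, apply Lemma~\ref{lem:wall}, and then the rescaled
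Lemma~\ref{lem:top} in the left tooth. They show that $M$ enters
$(-\infty,y_{-1}]$ before reaching $y_0$ with probability at least
\[
 s=c\,\delta^pw^{-N-1}K^{-3/2}=c\,w^{-N-1}K^{-N+\eta/2}.
\]
Since $M$ must pass through $y_0$ on its way to $L$, we get $u_2\le(1-s)u_0$.
Combining the three inequalities yields $su_0\le CK^{-N}$. Thus
$u_0\le Cw^{N+1}K^{-\eta/2}\le\frac14$.
\end{proof}

From now on $K$ is fixed, so constants that depend on $K$ depend only on $N$.

\section{Concentric teeth and shell crossings}\label{sec:shells}

For every $j\ge0$, divide $[2^{-j-1},2^{-j})$ into $2^j$ teeth of equal length.
This defines a rate $\kappa$ on $(0,1)$. The left neighbour of a tooth has
either the same length or one quarter of that length. For $j\ge3$, put
\[
 I_j=(2^{-j-2},2^{-j+1}),\qquad t_j=2^{-5j/2}.
\]
The interval $I_j$ consists of three consecutive dyadic intervals, and
$16^j\le\kappa\le C16^j$ on $I_j$.

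\subsection{Crossing an interval}

\begin{proposition}[Crossing on the line]\label{prop:line}
Start the soft system in $[2^{-j-1},2^{-j}]^N$, with rate $\kappa$ on $I_j$.
With probability at least $1-C2^{-j/2}$, it enters $(2^{-j-2},2^{-j-1})^N$
before time $t_j$ and before any particle reaches $\partial I_j$.
\end{proposition}

\begin{proof}
Set the rate equal to $\sup_{I_j}\kappa$ outside $I_j$. Measure length in units
of $4^{-j}$ and time in units of $16^{-j}$. Then $1\le k\le C$, and the teeth in
$I_j$ have lengths between $\frac18$ and $2$. Number these teeth from left to
right, and let $y_n$ be the mark of tooth $n$. Let $a$ be the last tooth of the
left dyadic interval and $b$ the last tooth of the right one.

Define a walk $Z$ as follows. Let $Z_0$ be the first tooth of the right dyadic
interval, so that $M_0\le y_{Z_0}$. If $Z_l=n$ with $a<n<b$, wait until
$M\le y_{n-1}$ or $M=y_{n+1}$. Set $Z_{l+1}=n-1$ or $n+1$ accordingly; a step
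may take zero time. Stop the walk at $a$ or $b$. By Theorem~\ref{thm:valve} and
scaling, each upward step has conditional probability at most $\frac14$. Hence
$3^{Z_l}$ and $Z_l+l/2$ are supermartingales until the walk stops. Since
$b-Z_0=2^{j-1}-1$ and $Z_0-a=2^j+1$, the walk ends at $b$ with probability at
most $3^{1-2^{j-1}}$, and its expected number of steps is at most $2(2^j+1)$.

Steering the highest particle to the right ends a step within a unit of time
with probability at least $c$, from any configuration. The expected total
duration is therefore at most $C2^j$, which is $C2^{-3j}$ in the original units.
By Markov's inequality, except with probability $C2^{-j/2}$, the maximum enters
$(-\infty,y_a]$ before the original time $t_j$ and before reaching $y_b$.

It remains to control the minimum. The left dyadic interval has length
$2^{j-2}$. Let $z$ be its right endpoint, so that $z-\frac18<y_a<z$. When $m$
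first reaches a level $z-l$ with $1\le l<2^{j-2}$, apply
Lemma~\ref{lem:collapse} to the lowest particle. With conditional probability at
least $c$, we have $M\le y_a$ before $m$ reaches $z-l-1$. So $m$ reaches
$\partial I_j$ before $M$ enters $(-\infty,y_a]$ with probability at most
$(1-c)^{2^{j-2}-1}$.
\end{proof}

\subsection{Crossing a shell inside a cone}

For nonzero $x\in\R^3$, let $\angle x$ be the angle between $x$ and
$\mathbf e=(1,0,0)$. Put $\theta_j=\pi/4-\sum_{l\ge j}2^{-l/8}$, and fix
$j_0\ge3$ with $\theta_{j_0}>0$. Define the open sets
\begin{align*}
 S_j&=\{2^{-j-1}<|x|<2^{-j},\ \angle x<\pi/4\},\\
 A_j&=\{x\in S_j:\angle x<\theta_j\},\qquad
 U_j=\{|x|\in I_j,\ \angle x<\pi/4\}.
\end{align*}

\begin{proposition}[Crossing in space]\label{prop:space}
There is a constant $C_0$ with the following property. For $j\ge j_0$, start
the soft system in $(\overline{A_j})^N$, with rate $\kappa(|x|)$ on $U_j$. With
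probability at least $1-C_02^{-j/4}$, it enters $A_{j+1}^N$ before time $t_j$
and before any particle reaches $\partial U_j$.
\end{proposition}

\begin{proof}
We may use the rate $\kappa(|x|)$ on all of $\{|x|\in I_j\}$. Stop at time
$t_j$, or earlier if a radius reaches $\partial I_j$. The radii $|X_i|$ form the
system of Proposition~\ref{prop:line} with additional drifts $1/|X_i|$, and
\begin{equation}\label{eq:clock}
 t_j\sup_{r\in I_j}r^{-2}=16\cdot2^{-j/2}.
\end{equation}
The Girsanov density $\mathcal E$ for these drifts thus satisfies
$\E(\mathcal E-1)^2\le\exp(16N2^{-j/2})-1$. Consequently the conclusion of
Proposition~\ref{prop:line} holds for the radii with probability at least
$1-C2^{-j/4}$.

Now condition on the radii, the death times and the donors. Trace each particle
that dies, and each particle alive at the end, back to time zero through its
successive donors. These ancestral lines cover all occupied positions, and their
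expected number is at most $N+C16^j$. Deaths depend only on the radii. By the
skew-product representation, the direction along each line is therefore a
spherical Brownian motion, run for a time bounded by~\eqref{eq:clock}. By the
Gaussian bound for its maximal displacement, it moves by $2^{-j/8}$ or more with
probability at most $C\exp(-c2^{j/4})$. A union bound over the lines shows that,
except with probability $C2^{-j/4}$, all angles stay below
$\theta_j+2^{-j/8}=\theta_{j+1}<\pi/4$.
\end{proof}

\section{Homogenization on finite time intervals}\label{sec:holes}

In this section $k\ge0$ is a bounded, compactly supported and almost everywhere
continuous function on $\R^3$, and constants may depend on it. For each $n$, let
$\mathcal Q_n$ be a finite family of closed cubes in $\{k>0\}$ with disjoint
interiors. Write $z_Q$ for the centre of $Q$ and $h_Q$ for its side. Assume that
the largest side tends to zero, and that the integral of $k$ outside the cubes
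tends to zero. The \emph{holes} are the closed balls
\begin{equation}\label{eq:holes}
 \overline B(z_Q,a_Q),\qquad a_Q=\frac1{2\pi}\int_Qk .
\end{equation}
For large $n$ we have $a_Q<h_Q^2<h_Q/2$. Call a point $x$ \emph{clear} if
$|x-z_Q|\ge h_Q^2$ for every $Q\in\mathcal Q_n$. A configuration is clear if all
its points are. The volume of the set of points that are not clear tends to
zero. For Brownian motion $B$ and every $\varepsilon>0$, it follows that
\begin{equation}\label{eq:clear}
 \sup_x\,\sup_{t\ge\varepsilon}\Prob_x(B_t\text{ is not clear})
 \longrightarrow0.
\end{equation}

\begin{lemma}[One particle]\label{lem:one}
Let $x_n\to x$, with $x_n$ clear for $\mathcal Q_n$. Let $B^n$ be Brownian motion
from $x_n$, and let $\zeta_n$ be its hitting time of the holes. Then
$(B^n,\zeta_n)$ converges in law in $C([0,\infty),\R^3)\times[0,\infty]$ to
$(B,\zeta)$, where $B$ is Brownian motion from $x$ and
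\[
 \Prob(\zeta>t\mid B)=e^{-\Gamma_t},\qquad \Gamma_t=\int_0^tk(B_s)\,ds.
\]
\end{lemma}

\begin{proof}
Put
\[
 v_n(x)=\sum_{Q\in\mathcal Q_n}\frac{a_Q}{|x-z_Q|}
   -\frac1{2\pi}\int\frac{k(y)}{|x-y|}\,dy .
\]
If $y\in Q$ and $x$ is outside the interior of $Q$, then $|x-y|\le3|x-z_Q|$.
Hence
\[
 \Big|\frac1{|x-z_Q|}-\frac1{|x-y|}\Big|\le\frac{3h_Q}{|x-y|^2}.
\]
The integral $\int k(y)|x-y|^{-2}dy$ is bounded in $x$, so these cubes
contribute $o(1)$ to $v_n(x)$. By the Cauchy--Schwarz inequality, the integral of
$k(y)/|x-y|$ over the cube containing $x$ and over the complement of the cubes is
also $o(1)$. Uniformly in $x$, we conclude that $v_n(x)=a_Q/|x-z_Q|+o(1)$ inside
$Q$, and $v_n(x)=o(1)$ elsewhere. Thus $v_n$ is uniformly bounded outside the
holes, equals $1+o(1)$ on their boundaries, and equals $o(1)$ at clear points.

Outside the holes $\frac12\Delta v_n=k$, so
$v_n(B^n_{t\wedge\zeta_n})-\int_0^{t\wedge\zeta_n}k(B^n_s)\,ds$ is a martingale.
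By~\eqref{eq:clear} and the assumption on $x_n$, for each fixed $t\ge0$ its first
term differs from $\one_{\{\zeta_n\le t\}}$ by $o(1)$ in $L^1$.

The pairs $(B^n,\zeta_n)$ are tight. Let $(B,\zeta)$ be a subsequential limit,
with its usual joint filtration $(\mathcal F_t)$. The functional $\Gamma$ is
almost surely continuous at $B$. Pass to the limit at times that are not atoms of
$\zeta$, and use right-continuity. We find that $B$ is an
$(\mathcal F_t)$-Brownian motion and that
$\one_{\{\zeta\le t\}}-\Gamma_{t\wedge\zeta}$ is a martingale of mean zero. In
particular $\zeta>0$, and $Y_t=\one_{\{\zeta>t\}}e^{\Gamma_t}$ is a martingale of
finite variation with $Y_0=1$, bounded on finite intervals.

If $G$ is a bounded function of $B$, then $\E[G\mid\mathcal F_t]$ is a continuous
martingale starting from $\E G$, by It\^o's representation theorem. It is
therefore orthogonal to $Y$, and $\E[Y_tG]=\E G$. This says that
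$\E[Y_t\mid B]=1$, which identifies the limit.
\end{proof}

\begin{lemma}[Transfer of a crossing]\label{lem:transfer}
Let $A\subset U$ be open sets, let $t>0$, and let $x^n\to x\in U^N$, with $x^n$
clear for $\mathcal Q_n$. Let $p_*$ be the probability that the soft system from
$x$ enters $A^N$ before time $t$ and before any particle reaches $\partial U$.
Start the hard system in the complement of the holes from $x^n$. With probability
at least $p_*-o(1)$, it visits a clear configuration in $A^N$ before time
$t\wedge\tau_\infty$ and before any particle reaches $\partial U$.
\end{lemma}

\begin{proof}
Divide the evolution into \emph{steps}. A step ends at the next death or after
one unit of time, whichever comes first. The first step is determined by $N$
independent pairs $(B^{n,i},\zeta_n^i)$ and a uniform donor. These pairs converge
by Lemma~\ref{lem:one}. The limiting lifetimes are positive, independent and
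have no finite atoms. Hence the paths, duration, victim and final configuration
of the step converge jointly in law to those of the soft system.

Each final position is either $B^{n,l}(1)$ or $B^{n,l}(\zeta_n^i)$ with
$l\ne i$. In the second case the path and the time are independent.
By~\eqref{eq:clear} and positivity of the limiting lifetimes, the final
configuration is clear with probability tending to one. Using Skorokhod's
representation, we can therefore repeat the argument from that configuration. By
induction, the first $\ell$ steps converge in law for every $\ell$.
By~\eqref{eq:clear} and Fubini's theorem, the time spent during these steps in
configurations that are not clear tends to zero in probability.

Let $T_\ell$ be the time spent in $A^N$ during the first $\ell$ steps, before $t$
and before a particle reaches $\partial U$. Since $A$ and $U$ are open, $T_\ell$
is a lower semicontinuous function of the steps. For every $\varepsilon>0$, the
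lower limit of the probability in the statement is thus at least the soft
probability of $\{T_\ell>\varepsilon\}$. The soft system is right-continuous and
has finitely many steps before $t$. So this probability tends to $p_*$ as
$\ell\to\infty$ and $\varepsilon\downarrow0$.
\end{proof}

\section{Explosion in a bounded domain}\label{sec:domain}

\subsection{Choice of the meshes}

For each $j\ge j_0-1$ we shall choose a mesh $h_j>0$. Take all closed cubes of
the grid of side $h_j$ that lie in $S_j$. In each of them place the
hole~\eqref{eq:holes} for the rate $\kappa(|x|)$. Let $\mathcal K_j$ be the
compact set of clear configurations in $(\overline{A_j})^N$. For a small mesh it
depends only on the cubes in $S_j$, and it has nonempty interior.

\begin{proposition}[Crossing among holes]\label{prop:hard}
The meshes can be chosen so that the holes lie in the interiors of their cubes,
those in $S_j$ have total area at most $8^{-j}$, and the following holds for
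every $j\ge j_0$. From any configuration in $\mathcal K_j$, with probability at
least $1-2C_02^{-j/4}$, the hard system enters $\mathcal K_{j+1}$ before time
$t_j\wedge\tau_\infty$ and before any particle reaches $\partial U_j$.
\end{proposition}

\begin{proof}
Fix $j$. The event involves only the holes in $S_{j-1}\cup S_j\cup S_{j+1}$, and
this set equals $U_j$ up to a null set. We claim that there is $\bar h_j>0$ such
that the estimate holds whenever $h_{j-1},h_j,h_{j+1}\le\bar h_j$. Otherwise there
are counterexamples whose three meshes tend to zero. By compactness we may assume
that their initial configurations converge in $(\overline{A_j})^N\subset U_j^N$.
Apply Lemma~\ref{lem:transfer} with $k=\kappa(|x|)\one_{U_j}$, $U=U_j$,
$A=A_{j+1}$ and $t=t_j$. Together with Proposition~\ref{prop:space}, it gives a
contradiction.

Each $h_j$ is now subject to at most three upper bounds. The holes in $S_j$ have
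radii $O(h_j^3)$ and total area $O(h_j^3)$, with constants depending on $j$. So
all the requirements hold once every $h_j$ is small enough.
\end{proof}

\subsection{Geometry of the domain}

For each $j\ge j_0$, choose a cube in
\[
 \{2^{-j-1}<|x|<2^{-j},\ \pi/4<\angle x<\pi/3\}.
\]
Divide it into $n^3$ equal cubes. At the centre of each, place a closed ball of
radius $(2^{-j}/(4\pi n^3))^{1/2}$. For large $n$, these \emph{extra holes} lie in
the interiors of their cubes. Their total area is $2^{-j}$, and they meet none of
the sets $U_l$.

Let $\Omega_N$ be the ball
\[
 B(\mathbf e,1)=\{x:0<|x|<2\cos\angle x\}
\]
with the holes of Proposition~\ref{prop:hard} and the extra holes removed. This
ball contains all the holes and all the sets $U_j$. The estimate of
Proposition~\ref{prop:hard} therefore holds for the system in $\Omega_N$.

\begin{proposition}[Geometry]\label{prop:geometry}
The set $\Omega_N$ has all the geometric properties in Theorem~\ref{thm:main}.
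\end{proposition}

\begin{proof}
The holes are pairwise disjoint, and each dyadic shell contains finitely many.
They accumulate only at $0\in\partial B(\mathbf e,1)$. Hence $\Omega_N$ is open
and bounded, and near every boundary point other than $0$ its boundary is a piece
of one sphere. A segment joining two points of $\Omega_N$ meets finitely many
holes and can be diverted around each. So $\Omega_N$ is connected.

For $j\ge j_0$, the holes in the $j$th shell have total area between $2^{-j}$ and
$2^{1-j}$. For $r\le2$, the outer sphere has area $\pi r^2$ inside $B(0,r)$.
Summing over the shells gives $\HH^2(\partial\Omega_N)<\infty$ and
\[
 r/2\le\HH^2(\partial\Omega_N\cap B(0,r))\le8r+\pi r^2
 \qquad(0<r\le2^{-j_0}).
\]
Finally, $\Omega_N$ is the $L^1$ limit of the domains with finitely many of the
holes removed. Their perimeters are bounded, so $\Omega_N$ has finite perimeter
by lower semicontinuity.
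\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $z\in\Omega_N^N$ and $T>0$. Choose $j\ge j_0$ so large that
\[
 \sum_{l\ge j}t_l<T/2,\qquad \sum_{l\ge j}2C_02^{-l/4}<\tfrac12 .
\]
The domain is connected, and $\mathcal K_j\subset\Omega_N^N$ has nonempty
interior. With positive probability, therefore, nobody dies up to time
$\sigma_j=T/2$ and $X(\sigma_j)\in\mathcal K_j$.

Given this event, let $\sigma_{l+1}$ be the first entrance time into
$\mathcal K_{l+1}$ after $\sigma_l$. Apply Proposition~\ref{prop:hard} and the
strong Markov property successively. With conditional probability at least
$\frac12$, for every $l\ge j$ we have $\sigma_{l+1}<\tau_\infty$ and
$\sigma_{l+1}-\sigma_l<t_l$, and all particles stay in $U_l$ during
$[\sigma_l,\sigma_{l+1}]$. Then $\sigma_\infty=\lim_l\sigma_l$ is less than $T$
and at most $\tau_\infty$. Every particle tends to $0$ as
$t\uparrow\sigma_\infty$.

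If $\sigma_\infty<\tau_\infty$, there are only finitely many deaths before
$\sigma_\infty$. One of the countably many Brownian pieces of the process must
then hit $0$. Points are polar in $\R^3$, so this has probability zero. Hence
$\tau_\infty=\sigma_\infty$. Proposition~\ref{prop:geometry} gives the remaining
assertions.
\end{proof}

\begin{corollary}[Smaller boundary area]
Theorem~\ref{thm:main} remains true, for a different domain, if~\eqref{eq:area}
is replaced by
\[
 \HH^2(\partial\Omega_N\cap B(0,r))=\pi r^2+O(r^3)\qquad(r\downarrow0).
\]
\end{corollary}

\begin{proof}
Omit the extra holes. The proof of explosion is unchanged, and the remaining
holes in the $j$th shell have total area at most $8^{-j}$.
\end{proof}

\end{document}
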